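\documentclass[11pt]{article}
\usepackage[margin=2.95cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\complex}{{\mathbb C}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\field}{{\mathbb K}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{{\bf Legendre singularities among singular hypersurfaces: light cones and Jordan cubics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Legendre singularity is the projection of a smooth conic lagrangian submanifold of a cotangent bundle. Weinstein, starting from the examples of the Maslov cycle and the light cone, asked how special such hypersurfaces are. We classify all the real and complex analytic ones of multiplicity two. The complex ones are the light cones and a family $u^2=N(x)$ with one member for each simple Lie algebra not of type $A$ or $C$. In arbitrary multiplicity, we show that a normal complex Legendre singularity in $\complex^n$ is a light cone at the general points of its singular set and has rational singularities. Unless it is itself a light cone, its singular set has dimension at least $n/2-1$.
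\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $f$ be an analytic function near the origin of $\field^n$, where $\field$ is $\reals$ or $\complex$. Write $X^\circ$ for the set where $f=0$ and $df\neq 0$, and $X$ for its closure. We assume that $0\in X$ and, in the complex case, that $f$ is reduced. The {\bf multiplicity} $m$ is the order of $f$ at $0$.

We call $X$ a {\bf Legendre singularity} if, in some neighborhood $U$ of $0$, it is the projection of a closed conic lagrangian submanifold $\cals$ of the punctured cotangent bundle $\dot T^*U$. In the real case, $\cals$ need only be of class $C^\infty$ and invariant under positive scalars. In the complex case, it is to be holomorphic and invariant under $\complex^*$. The condition then says that the closure $\Lambda\subset U\times\proj^{n-1}$ of the projectivized conormal bundle of $X^\circ$, which is the {\bf Nash blow-up} of $X$, is smooth.

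Givental \cite{gi} showed that the Maslov cycle in a lagrangian grassmannian is a Legendre singularity. Locally, this cycle is the variety of degenerate symmetric matrices. Weinstein \cite{we} realized the corresponding $\cals$ as the wavefront set of a Fourier integral distribution, a branch of $\det^{-1/2}$. He also pointed to the example of the light cone, and he raised the question of how special the Legendre singularities are in the class of all singular hypersurfaces. We will use the name {\bf light cone} for the zero set, in suitable coordinates, of any quadratic form of rank at least $2$ (indefinite, if $\field=\reals$).

The classical theory of wave fronts \cite{ar-gu-va}, like the more recent theory of frontals \cite{mu-nu-os}, deals mainly with Legendre maps that are generic, or at least finite. Weinstein's examples are of a different kind, since their Legendre lifts collapse submanifolds of positive dimension. On the algebraic side, Nobile \cite{no} proved that a Nash blow-up is an isomorphism only for a smooth variety, Gonz\'alez-Sprinberg \cite{go} studied the Nash blow-ups of the rational double points of surfaces, and Cruz-Fuentes \cite{cr} found the normal toric surfaces whose Nash blow-up is smooth.

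Our first main result, Theorem \ref{thm-double}, answers Weinstein's question completely for analytic hypersurfaces of multiplicity two, in every dimension and with no assumption of genericity. Over $\complex$, and up to adding variables that do not occur in the equation, the Legendre singularities of multiplicity two are the light cones and the hypersurfaces $u^2=N(x)$, where $N$ is one of the following cubic forms in $k$ variables.

\begin{center}
\begin{tabular}{l|c|c|c}
$N$ & $k$ & Lie algebra & $c$\\ \hline
$x^3$ & $1$ & $G_2$ & $2$\\
$x_0x_1^2$ & $2$ & $\mathfrak{so}(7)$ & $2$\\
$x_0(x_1^2+\cdots+x_l^2)$, $l\geq 2$ & $l+1$ & $\mathfrak{so}(l+6)$ & $3$\\
determinant of a symmetric $3\times3$ matrix & $6$ & $F_4$ & $4$\\
determinant of a $3\times 3$ matrix & $9$ & $E_6$ & $5$\\
pfaffian of a skew $6\times 6$ matrix & $15$ & $E_7$ & $7$\\
determinant of an octonionic hermitian $3\times 3$ matrix & $27$ & $E_8$ & $11$
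\end{tabular}
\end{center}

\noindent
Here $c$ is the codimension, in the ambient space, of the singular set of $u^2=N(x)$. The list begins with the cusp and the Whitney umbrella, and its $F_4$ entry is the double cover branched along a Maslov cycle. The third column records the known bijection between these cubics and the simple Lie algebras not of type $A$ or $C$ (see \cite{la-ma}). Over $\reals$, the term $u^2$ may be replaced by a sum of squares, and there is one further, elementary, family.

The cubics themselves were characterized by Etingof, Kazhdan and Polishchuk \cite{et-ka-po}, and a complete proof of their theorem was given by Chaput and Sabatino \cite{ch-sa}. The earlier result closest to ours is that of Landsberg and Manivel (\cite{la-ma}, Corollary 26), who showed that the same list arises when the projective Legendrian variety built from a given cubic form is smooth. In our problem, no cubic and no homogeneity are given at the outset. They have to be extracted from the germ.

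The other main results concern complex hypersurfaces of any multiplicity. In Theorem \ref{thm-isolated} we show that the light cone is the only isolated Legendre singularity for $n\geq 3$. Theorem \ref{thm-normal} treats all those which, like the Maslov cycle, are {\bf normal}, i.e.\ smooth in codimension one. They are light cones at the general points of their singular sets, and their singularities are rational. We also find that a singular Legendre singularity which is not a light cone has a singular set of dimension at least $n/2-1$. In Theorem \ref{thm-quantum}, we deduce a counterpart for $\cald$-modules of Weinstein's theorem on $\det^{-1/2}$.

We do not obtain a list in multiplicity three or more. The case of double points suggests that the normal Legendre singularities might all come from representation theory. A first test would be to decide whether a singular set of codimension greater than $11$ can occur for any germ other than a light cone.

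\section{Jordan cubics}
\label{sec-cubics}

We call a cubic form $N$ on $\field^k$, $k\geq1$, a {\bf Jordan cubic} if its hessian determinant is not identically zero and there is a cubic form $P$ on the dual space with $P(\nabla N)=N^2$. Differentiating this identity, and using $N''(x)x=2\nabla N(x)$, we get $\nabla P(\nabla N(x))=N(x)x$. Both gradient maps are therefore dominant, and $N(\nabla P)=P^2$ on the image of $\nabla N$, hence everywhere. Thus $P$ is also a Jordan cubic, and the relation between the two is symmetric:
\begin{equation}
\label{eq-jordan}
P(\nabla N)=N^2,\quad N(\nabla P)=P^2,\quad
\nabla P(\nabla N(x))=N(x)x,\quad \nabla N(\nabla P(\xi))=P(\xi)\xi .
\end{equation}

The classification theorem (\cite{et-ka-po}, Theorem 3.10, with the proof in \cite{ch-sa}) states that the complex Jordan cubics are, up to linear equivalence, exactly the forms in our table. In each case $P$ is equivalent to $N$. The real Jordan cubics are their real forms. We will need two of their properties.

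\begin{prop}
\label{prop-cubics}
{\rm (a)} Away from the origin, the partial derivatives of $P$ generate the ideal of a (possibly empty) submanifold.

{\rm (b)} If $h$ is a polynomial such that $P$ divides $h(\nabla P)$, then $h$ belongs to the ideal $J$ generated by the partial derivatives of $N$.
\end{prop}

\pf
It is enough to work over $\complex$. For the last four entries of the table, $J$ is the ideal of the cone of elements of rank one, which is smooth away from $0$. This is classical for minors and pfaffians. In the octonionic case it follows from Kostant's theorem that the ideal of a highest weight orbit is generated by quadrics. Moreover, $\nabla P$ maps $\{P=0\}$ onto this cone (see \cite{ch-sa}). Both assertions follow.

Next let $N=x_0q(y)$ and $P=\xi_0q^*(\eta)$, with $q$ and $q^*$ nondegenerate quadratic forms in $l$ variables. The ideal in (a) is $(\eta)$ where $\xi_0\ne0$ and $(\xi_0,q^*)$ where $\eta\neq0$, which proves (a). If $l\geq2$, then $J=(y)\cap(x_0,q)$ is radical. The images under $\nabla P$ of $\{\xi_0=0\}$ and $\{q^*=0\}$ are dense in $\{y=0\}$ and $\{x_0=q=0\}$, which proves (b). If $l=1$, then $J=(y^2,x_0y)$, and by \eqref{eq-jordan} we may reduce $h$ modulo $J$ to the form $a(x_0)+by$. But $a(\eta^2)+2b\xi_0\eta$ is divisible by $\xi_0\eta^2$ only when $a=b=0$.

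For $N=x^3$, (a) is vacuous, and $\xi^3$ divides $h(\xi^2)$ only if $x^2$ divides $h$.
\qed

\section{Conic lagrangians for the model double points}
\label{sec-models}

For $u\in\field^r$, write $|u|^2=u_1^2+\cdots+u_r^2$. Our {\bf models} are the following functions, each of which may be regarded as a function of any number of additional variables.
\begin{itemize}
\item[(A)] A nondegenerate quadratic form in at least two variables, indefinite if $\field=\reals$.
\item[(B)] $|u|^2-4N(x)$, where $N$ is a Jordan cubic, $r\geq 1$, and $r=1$ if $\field=\complex$.
\item[(C)] For $\field=\reals$ only, $|u|^2-h(y)^2$, where $r\geq1$ and $h$ is a nonzero analytic germ with $h(0)=0$.
\end{itemize}
The factor $4$ is only for convenience, since a nonzero multiple of a Jordan cubic is again one.

\begin{prop}
\label{prop-models}
Each model defines a Legendre singularity.
\end{prop}

\pf
The additional variables may be ignored. In case (A), identify the space with its dual by means of the form. Then $\cals$ consists of the pairs $(\lambda\xi,\xi)$, where $\lambda\in\field$ and $\xi$ is a nonzero null vector.

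In case (C), $\cals$ consists of the covectors $\lambda(\theta\cdot du-dh)$ at the points $(h(y)\theta,y)$, where $|\theta|=1$ and $\lambda>0$. The Liouville form vanishes on this set. The parameters $(\lambda,\theta,y)$ can be read off from the covector and its base point, so the set is a closed submanifold.

In case (B), write covectors as $w\cdot du-\xi\cdot dx$. In the region $w\neq0$, the homogeneous phase function $w\cdot u-\xi\cdot x+P(\xi)/|w|^2$ generates the conic lagrangian submanifold $\cals'$ given by
\begin{equation}
\label{eq-model}
x=\nabla P(\xi)/|w|^2,\qquad u=2P(\xi)\,w/|w|^4 .
\end{equation}
By \eqref{eq-jordan}, the dense part of $\cals'$ where $P(\xi)\neq0$ is the punctured conormal bundle of $X^\circ\cap\{u\neq0\}$, which is dense in $X$. The closure $\cals$ of $\cals'$ therefore projects onto $X$.

It remains to see that $\cals$ is smooth at a point where $w=0$. At such a point, $\xi\neq0$ and $\nabla P(\xi)=0$. By Proposition \ref{prop-cubics}(a), we can number the partial derivatives $P_i$ so that $P_1,\ldots,P_s$ have independent differentials there, while locally $P_i=\sum_{j\leq s}a_{ij}(\xi)P_j$ for $i>s$. Since $P$ vanishes to second order along $\{\nabla P=0\}$, we also have $P=\sum_{j,l\leq s}b_{jl}(\xi)P_jP_l$. The equations
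$$P_j(\xi)=|w|^2x_j\quad(j\leq s),\qquad
x_i=\sum_{j\leq s}a_{ij}x_j\quad (i>s),\qquad
u=2w\sum_{j,l\leq s}b_{jl}x_jx_l$$
define a submanifold on which $w$ is part of a coordinate system. For $w\neq0$ they are equivalent to \eqref{eq-model}. This submanifold is therefore $\cals$.
\qed

\begin{ex}
{\em For $P=\xi^3$ and $w=1$, equations \eqref{eq-model} give the usual parametrization $(x,u)=(3\xi^2,2\xi^3)$ of the cusp. For the last four entries in the table, the fibre of $\Lambda$ over the origin is the projective cone over the variety of rank one elements. This fibre is singular, whereas the corresponding fibres for the light cone and the Maslov cycle are smooth.}
\end{ex}

\section{The classification of double points}
\label{sec-double}

\begin{thm}
\label{thm-double}
Let $f$ have multiplicity two. Then $X$ is a Legendre singularity if and only if an analytic change of coordinates takes $f$ or $-f$ to one of the models {\rm (A)}, {\rm (B)}, {\rm (C)}.
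\end{thm}

One direction is Proposition \ref{prop-models}. For the rest of this section, we assume that $X$ is a Legendre singularity. By the splitting lemma, and after a change of sign if necessary, $f$ has one of the forms
\begin{equation}
\label{eq-split}
uv-g(y),\quad \operatorname{ord} g\geq2;\qquad\qquad
|u|^2-g(y),\quad \operatorname{ord} g\geq3 .
\end{equation}
The first applies when the hessian is real and indefinite, or complex of rank at least $2$. The second applies otherwise. In each case we will use the smoothness of $\cals$ at just one covector.

\subsection{Formal Legendre submanifolds}

\begin{prop}
\label{prop-formal}
Let $\gamma$ be an analytic arc with $\gamma(0)=0$ and $\gamma(s)\in X^\circ$ for small $s>0$. Lift it to $\proj T^*\field^n$ by means of the tangent hyperplanes of $X^\circ$, and let $p$ be the initial point of the lift. There is a smooth formal Legendre submanifold $\hat\Lambda$ at $p$, tangent to the lifted arc, on which $f=0$ and $df$ is the product of the tautological covector with a nonzero power series.
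\end{prop}

\pf
In the complex case, take the completion of $\Lambda$.

In the real case, $\cals/\reals^+$ is properly immersed in $\proj T^*U$, and its image near $p$ is the union of at most two embedded Legendre discs. By Sard's theorem, almost every point of $X^\circ$ is a regular value of the projection to $X^\circ$ of the part of $\cals$ above it. The covectors of $\cals$ at such a point are conormal to $X^\circ$. Being closed, the image therefore contains the whole projectivized conormal bundle $\Gamma$ of $X^\circ$.

Near $p$, the two discs cover $\Gamma$ by closed subsets. The interiors of these subsets have dense union in $\Gamma$, and each interior is open in the corresponding disc, since the dimensions agree. For one of the discs, the closure of the interior thus contains a sequence of points of the lifted arc tending to $p$. Let $\hat\Lambda$ be the Taylor series of this disc.

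The equations which say that $f=0$ and that $df$ is proportional to the covector hold on open subsets of the disc arbitrarily near $p$. Hence they hold to infinite order at $p$. On the other hand, $|df(\gamma(s))|$ is bounded below by a power of $s$, so $df$ does not vanish to infinite order on the disc.
\qed

\medskip
We recall the usual coordinates on a Legendre submanifold through the origin for the contact form $dz-\zeta\cdot dy$. Choose linear coordinates $y=(x,t)$ so that the tangent space projects onto $\{x=0\}$, and let $\xi$ be the part of $\zeta$ dual to $x$. Then $(\xi,t)$ are coordinates on the submanifold, and $x(\xi,t)$ has order at least $2$. The generating function $S=\xi\cdot x-z$ satisfies
\begin{equation}
\label{eq-gen}
x=S_\xi,\qquad z=\xi\cdot S_\xi-S .
\end{equation}

\subsection{The indefinite case}

Let $f=uv-g(y)$. We apply Proposition \ref{prop-formal} to the $v$-axis, along which $df=v\,du$. With the contact form $du-\eta\,dv-\zeta\cdot dy$, we have on $\hat\Lambda$
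$$g=uv,\qquad \nabla g=v\zeta .$$
The tangent space contains $\partial/\partial v$. We may therefore write $y=(x,t)$ so that $(v,t,\xi)$ are coordinates on $\hat\Lambda$ and $x$ has order at least $2$.

On $t=0$, the quadratic terms of $g_x=v\xi$ give $g_{xx}(0)\,x^{(2)}=v\xi$, where $x^{(2)}$ is the quadratic part of $x$. Hence $g_{xx}(0)$ is invertible. By the splitting lemma, $g=q(x')+g_0(t)$, where $q$ is nondegenerate and $g_0$ is the restriction of $g$ to $\{g_x=0\}$. On the part of $\hat\Lambda$ where $v=0$, both $g_x$ and $g$ vanish, while $t$ is arbitrary. Thus $g_0=0$, and $f$ is of type (A).

\subsection{Reduction of the definite case to one square}

Now let $f=|u|^2-g(y)$. We first find an analytic arc $y(s)$ from the origin along which $g\neq0$ and $|\nabla g|\leq C|g|/|y|$. In the complex case, take a line on which the initial form of $g$ is not zero.

In the real case, $g$ takes positive values arbitrarily near $0$, because $0\in X$. By maximizing $g$ on spheres, we see that $0$ is in the closure of the semianalytic set where $g>0$ and $\nabla g$ is parallel to $y$. The curve selection lemma gives an arc in this set. The estimate follows by comparing orders in $dg/ds=\nabla g\cdot dy/ds$.

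After replacing $s$ by $s^2$, we lift the arc to $X^\circ$ by $u=(\sqrt g,0,\ldots,0)$. Since $g$ has order at least $3$, we have $\nabla g/\sqrt g\to0$, so the limiting covector is $du_1$. Use the contact form $du_1+\sum_{j\geq2}\eta_j\,du_j-\zeta'\cdot dy$. Proposition \ref{prop-formal} gives, on $\hat\Lambda$,
$$u_j=\eta_ju_1,\qquad \nabla g=2u_1\zeta',\qquad u_1\neq0.$$
Put $\rho=(1+|\eta|^2)^{1/2}$, $z=\rho u_1$ and $\zeta=\zeta'/\rho$. The contact form restricts to $\rho(dz-\zeta\cdot dy)$, so
\begin{equation}
\label{eq-basic}
dz=\zeta\cdot dy,\qquad z^2=g(y),\qquad 2z\zeta=\nabla g(y),\qquad z\neq0 .
\end{equation}

By the first equation, the jacobian of the map $(z,y,\zeta)$ has rank at most $n-r$ over the field of fractions of $\hat\Lambda$. Together with the $r-1$ functions $\eta_j$, this map determines all the ambient coordinates, so its rank at the origin is at least $n-r$. By the formal constant rank theorem, it is a submersion onto a smooth formal Legendre submanifold, on which \eqref{eq-basic} still holds. From now on we work on this submanifold, with the coordinates $(\xi,t)$ and the generating function of \eqref{eq-gen}.

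Let $k$ be the number of variables $\xi$. If $k=0$, then $z$ is a power series in $y$, and $g$ is its square. By Artin's approximation theorem \cite{ar}, which says that formal solutions of analytic equations can be approximated to any order by analytic ones, $g=h^2$ with $h$ analytic. Over $\reals$, this is type (C). Over $\complex$, $X$ would be the union of two tangent smooth hypersurfaces. Their conormal bundles meet, so $\Lambda$ would not be smooth.

\subsection{The appearance of the cubic}

Suppose that $k\geq1$. We differentiate $2z\xi=g_x$ with respect to $\xi$. Since $z_\xi=S_{\xi\xi}\,\xi$, the result is the matrix identity
\begin{equation}
\label{eq-matrix}
(g_{xx}-2\xi\xi^T)\,S_{\xi\xi}=2zI .
\end{equation}
Applying both sides to the vector $\xi$, we get
\begin{equation}
\label{eq-vector}
g_{xx}\,z_\xi=2(z+\xi\cdot z_\xi)\,\xi .
\end{equation}

Expand $z=\sum t^\alpha z_\alpha(\xi)$, and choose $\alpha$ of least total degree with $z_\alpha\neq0$. Let $a$ be the order of $z_\alpha$, and let $b\in[2,\infty]$ be the order of $x(\xi,0)$. The coefficient of $t^\alpha$ in \eqref{eq-vector} is
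$$g_{xx}(x(\xi,0),0)\,\nabla z_\alpha=2(z_\alpha+\xi\cdot\nabla z_\alpha)\,\xi .$$
By Euler's identity, the right side has order exactly $a+1$. Since $g_{xx}(0)=0$, the left side has order at least $b+a-1$. Hence $b=2$. In other words, $S(\xi,0)$ begins with a nonzero cubic form $P$, and $z(\xi,0)$ begins with $2P$.

Let $4N$ be the cubic part of $g(x,0)$. On $t=0$, the terms of degree $6$ in $z^2=g$ and of degree $3$ in \eqref{eq-matrix} give
$$N(\nabla P)=P^2,\qquad \bigl(4N''(\nabla P)-2\xi\xi^T\bigr)P''=4PI .$$
The second identity shows that $\det P''$ is not identically zero. Thus $P$ is a Jordan cubic, and so is $N$.

\subsection{Removal of the higher terms}

Give the variables $\xi$, $x$ and $t$ the weights $1$, $2$ and $7$. Then $S-P$ has weight greater than $3$, and $g-4N$ has weight greater than $6$.

Suppose that $g\neq4N$, and let $g_\mu$ be the part of $g-4N$ of lowest weight $\mu$. Substitute \eqref{eq-gen} in
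$$z^2-4N(x)=g(x,t)-4N(x).$$
The part of lowest weight on the right is $g_\mu(\nabla P,t)$, which is nonzero because $\nabla P$ is dominant. It follows that $S\neq P$. If $S_\nu$ is the part of $S-P$ of lowest weight, then by \eqref{eq-jordan} the part of lowest weight on the left is
$$4P(\xi\cdot\nabla_\xi S_\nu-S_\nu)-4\nabla N(\nabla P)\cdot\nabla_\xi S_\nu=-4PS_\nu .$$
So $P$ divides $g_\mu(\nabla P,t)$. Applying Proposition \ref{prop-cubics}(b) to the coefficient of each monomial in $t$, we get $g_\mu=4A\cdot\nabla N$, where the vector $A(x,t)$ has weight $\mu-4>2$.

In the coordinates $x'=x+A(x,t)$ and $t$, the difference $g-4N(x')$ has weight greater than $\mu$. The new momenta $\xi'$ are given by $\xi=(I+A_x)^T\xi'$, so they differ from $\xi$ by terms of higher weight. Hence $(\xi',t)$ are again coordinates, and the new generating function again begins with $P$.

We can therefore repeat the step. The weights increase, so the process converges to a formal change of coordinates taking $g$ to $4N$. By Artin's theorem, there is an analytic one as well. Thus $f$ is of type (B), and Theorem \ref{thm-double} is proved.
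\qed

\section{Normal Legendre singularities}
\label{sec-normal}

From here on, $\field=\complex$, $X$ is a Legendre singularity, and the multiplicity is arbitrary. Let $\pi:\Lambda\to X$ be the projection, $\Pi=\{0\}\times\proj^{n-1}$, and $F=\Lambda\cap\Pi$ the fibre over $0$.

On $\Lambda$, the differential $df$ is a section of the tautological bundle $\calo(-1)$. Its divisor $D$ has support $\pi^{-1}(\Sing X)$, and
\begin{equation}
\label{eq-D}
\calo_\Lambda(-D)\cong\calo(1).
\end{equation}

\subsection{Fibres of codimension one}

The idea of the next proof is to compare the two embeddings of $F$, in $\Lambda$ and in $\Pi$, both of which are Legendre submanifolds.

\begin{thm}
\label{thm-isolated}
Suppose that $n\geq3$, $X$ is normal, and $\dim F=n-2$. Then $f$ has a nondegenerate critical point at $0$. In particular, for $n\geq3$, the light cone is the only complex Legendre singularity with an isolated singular point.
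\end{thm}

\pf
The last assertion follows from the first. Indeed, a hypersurface with an isolated singularity is normal for $n\geq3$, and $F$ is then the support of $D$.

Let $E$ be the reduced union of the components of $F$ of dimension $n-2$. It is a divisor in $\Lambda$, and also a hypersurface of some degree $d$ in $\Pi$. By Proposition \ref{prop-tangency} below, $T_p\Lambda=T_p\Pi$ at only finitely many points $p$ of $F$.

At any other point of $E$, the Zariski tangent space of $\Lambda\cap\Pi$ has dimension $n-2$. The intersection is thus smooth there, and locally equal to $E$. The symplectic form on the contact hyperplane, whose values are in $\calo(1)$, pairs the lines $T\Lambda/TE$ and $T\Pi/TE$ nondegenerately. Off the finite set, this pairing is a nowhere zero section $\beta$ over $E$ of
\begin{equation}
\label{eq-bundle}
\calo_\Lambda(-E)\otimes\calo(1-d).
\end{equation}

Near a point of tangency, $\Lambda$ is given by \eqref{eq-gen} with no variables $t$, and $F=\{S=0,\ S_\xi=0\}$. If $e(\xi)$ is a reduced equation of $E$, it follows that $S=ae^2$ with $a$ holomorphic. The pairing is given by $S_{\xi\xi}$, which equals $2a\,de\otimes de$ on $E$. In the frame defined by $e$, the section $\beta$ is therefore $\pm2a$. We conclude that $\beta$ is holomorphic on all of $E$ and has finitely many zeros.

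We claim next that, after shrinking $U$, the divisor $D$ is supported on $E$. For $n=3$, this holds because a normal surface has isolated singularities.

For $n\geq4$, a section of a line bundle on $E$ cannot have isolated zeros, so $\beta$ trivializes \eqref{eq-bundle}. In particular, $a$ is a unit at each point of tangency in $E$, and $F=E$ near these points as well. Since $X$ is normal, $F$ is connected, so $F=E$.

If $d$ were $1$, the normal bundle of $E$ in $\Lambda$ would be trivial. Take a coordinate function $x_i$ which is not identically zero on $X$. Its leading term along $E$ would be a nonzero constant, so that $X\cap\{x_i=0\}$ would be reduced to the origin. This is impossible, so $d\geq2$.

The first Chern class of \eqref{eq-bundle} vanishes on $F$, hence on the inverse image of a small neighborhood of $0$. A compact curve in this inverse image which misses $E$ would have degree zero with respect to $\calo(d-1)$, so there is no such curve. Thus $\pi$ has finite fibres away from $0$. As $\dim\Sing X<n-2=\dim D$, the claim follows. In particular, the singularity is isolated.

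Write $D=\sum k_iE_i$, where the $E_i$ are the components of $E$. Since $df$ has order $m-1$ at $0$, each $k_i$ is at least $m-1$. Let $H$ be the first Chern class of $\calo(1)$. The existence of $\beta$ shows that $-E\cdot E_i\cdot H^{n-3}\geq(d-1)\deg E_i$. By \eqref{eq-D},
$$d=E\cdot H^{n-2}=\sum_ik_i\,(-E\cdot E_i\cdot H^{n-3})\geq(m-1)(d-1)d .$$
If $d\geq2$, this gives $m\leq2$. If $d=1$, the sum has a single term, so $k_1=1$ and again $m\leq2$.

The origin is singular, because $\dim F>0$. So $m=2$, and Theorem \ref{thm-double} applies. The complex models of type (B) have nonisolated singularities when $n\geq3$. Hence $f$ is a nondegenerate quadratic form in suitable coordinates.
\qed

\begin{prop}
\label{prop-tangency}
The set of $p\in F$ with $T_p\Lambda=T_p\Pi$ is finite.
\end{prop}

\pf
The set is a closed analytic subset of $\Pi$. If it is infinite, it contains an irreducible projective curve $C$. Choose a coordinate function on $\complex^n$ which is not identically zero on the component of $\Lambda$ containing $C$. Let $j\geq1$ be its least order of vanishing, as a function on $\Lambda$, at a point of $C$. Its Taylor terms of order $j$ form a nonzero section over $C$ of $\mathrm{Sym}^jT^*\Lambda=\mathrm{Sym}^jT^*\Pi$. By the Euler sequence, this bundle is contained in a sum of copies of $\calo(-j)$, which has no nonzero sections over $C$.
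\qed

\begin{rmk}
{\em The conclusion of Theorem \ref{thm-isolated} fails over $\reals$. The horn $u_1^2+u_2^2=x^3$ is a real Legendre singularity of type (B), although its complexification is not a Legendre singularity.}
\end{rmk}

\subsection{The singular set}

\begin{thm}
\label{thm-normal}
Let $X\subset\complex^n$ be a Legendre singularity which is singular at $0$, and let $c$ be the codimension at $0$ of $\Sing X$ in $\complex^n$. If $X$ is normal, then:
\begin{itemize}
\item[\rm(a)] Each component $D_i$ of $D$ maps onto an irreducible component $Z_i$ of $\Sing X$, and every component of $\Sing X$ arises in this way. Near a general point of $Z_i$, the function $f$ is equivalent to a quadratic form whose rank is the codimension $c_i$ of $Z_i$.
\item[\rm(b)] The singularities of $X$ are canonical, and hence rational.
\item[\rm(c)] $(m-1)(c-2)\leq n-2$.
\end{itemize}
Whether or not $X$ is normal, either it is a light cone or $\dim_0\Sing X\geq n/2-1$.
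\end{thm}

\pf
(a) Let $Z_i=\pi(D_i)$, and let $c_i\geq3$ be its codimension. Near a smooth point of $Z_i$, choose coordinates $(x,t)$ with $Z_i=\{x=0\}$, and denote the momenta by $(\xi,\tau)$. A general point $p=(0,t_0)$ has the following three properties.

First, $\tau=0$ on $\pi^{-1}(p)$, since Whitney's condition (a) holds generically along $Z_i$. Second, $t_0$ is a regular value of $t$ on $\Lambda$, by Sard's theorem. Third, the slice $t=t_0$ meets $\Sing X$ in dimension at most $c_i-3$, and $D$ in dimension at most $c_i-2$. Consequently, the slice $X'$ of $X$ is a normal hypersurface in $\complex^{c_i}$ with reduced equation $f(x,t_0)=0$, and the slice $\Lambda'$ of $\Lambda$ is smooth.

Near $\pi^{-1}(p)$, consider the map $\Lambda'\to\proj T^*\complex^{c_i}$ which forgets $\tau$. A vector in the kernel of its differential has the form $\sum a_j\,\partial/\partial\tau_j$. Being tangent to $\Lambda$, it is symplectically orthogonal to $T\Lambda$. This says that $\sum a_j\,dt_j=0$ on $T\Lambda$, so that all the $a_j$ vanish. The map is thus an immersion. It is injective on the compact fibre $\pi^{-1}(p)$, hence an embedding over a neighborhood of $p$. Its image is the Nash blow-up of $X'$.

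Thus $X'$ is a Legendre singularity. Its fibre over $p$ has dimension $\dim D_i-\dim Z_i=c_i-2$. By Theorem \ref{thm-isolated}, the hessian of $f$ at $p$ has rank at least $c_i\geq3$. By Theorem \ref{thm-double}, $f$ is then equivalent near $p$ to a quadratic form. The singular set of this form contains $Z_i$, so its rank is exactly $c_i$, and $Z_i$ is a component of $\Sing X$. Every component occurs, since $\pi(D)=\Sing X$.

(b) Let $\omega$ be the Poincar\'e residue form, which generates the dualizing sheaf of $X$. For a quadratic form of rank $c_i$, the manifold $\Lambda$ is given by $x=\lambda\xi$, as in Section \ref{sec-models}. There $df$ vanishes to first order in $\lambda$, and $\pi^*\omega$, being homogeneous of degree $c_i-2$ in $x$, vanishes to order $c_i-3$. By (a), it follows that in general
\begin{equation}
\label{eq-discrepancy}
D=\sum D_i,\qquad \operatorname{div}(\pi^*\omega)=\sum(c_i-3)D_i .
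\end{equation}
So $\omega$ is holomorphic on the resolution $\Lambda$. This says that $X$ has canonical singularities, and they are rational by Kempf's criterion.

(c) Shrink $U$ so that $c_i\geq c$ for all $i$. By \eqref{eq-discrepancy}, the measure $|df|^{-2(c-3)}|\omega|^2$ has locally bounded density on $\Lambda$. On $X^\circ$, the measure $|\omega|^2$ is a constant times $|df|^{-2}\,d\mathrm{vol}$. Therefore
$$\int_{X\cap B_\epsilon}|df|^{-2(c-2)}\,d\mathrm{vol}\to0\qquad\text{as }\epsilon\to0,$$
where $B_\epsilon$ is the ball of radius $\epsilon$. On this ball, $|df|\leq C\epsilon^{m-1}$. By Lelong's inequality, the volume of $X\cap B_\epsilon$ is at least a constant times $\epsilon^{2(n-1)}$. Hence $(m-1)(c-2)<n-1$.

The last assertion of the theorem is the inequality $2c\leq n+2$ for germs other than light cones. If $X$ is not normal, then $c=2$, and the inequality is clear. If $X$ is normal and $m\geq3$, it follows from (c). If $m=2$, it follows from Theorem \ref{thm-double} and the last column of the table.
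\qed

\begin{rmk}
{\em Equality holds in (c) for the nondegenerate light cones, and in the last assertion for $u^2=x_1x_2x_3$. We do not claim that the bound $n/2-1$ is the best possible for large $n$.}
\end{rmk}

\begin{rmk}
{\em If the dual of a smooth projective variety $Y$ is a hypersurface, the cone over that dual is a Legendre singularity, since $\Lambda$ is a vector bundle over $Y$. The Maslov cycle comes in this way from the quadratic Veronese variety. Theorem \ref{thm-normal} thus applies to all normal dual hypersurfaces. For cones, Theorem \ref{thm-isolated} recovers the classical fact that a smooth nonlinear hypersurface with smooth dual is a quadric.}
\end{rmk}

\section{Quantization of $\cals$ to a holonomic system}
\label{sec-quantum}

A notable feature of the distribution in \cite{we} is that its wavefront set is only $\cals$. It does not fill the conormal bundles of the deeper strata of the Maslov cycle. At the level of differential equations, we can now show that this feature is shared by every normal Legendre singularity for which the numbers $c_i$ all have the same parity.

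In this section, $\cals$ is the closure in $\dot T^*U$ of the punctured conormal bundle of $X^\circ$. If all the $c_i$ are odd, let $\calm$ be the minimal extension of the connection generated by $f^{-1/2}$. This is the smallest $\cald$-submodule of $\calo[1/f]f^{-1/2}$ which agrees with it off $X$. If all the $c_i$ are even, let $\calm$ be the intersection cohomology module of $X$. This is the smallest $\cald$-submodule of $\calo[1/f]/\calo$ which agrees with it off $\Sing X$.

\begin{thm}
\label{thm-quantum}
Let $X$ be a normal Legendre singularity for which the $c_i$ have the same parity. Outside the zero section, the characteristic cycle of $\calm$ is the smooth lagrangian submanifold $\cals$, with multiplicity one.
\end{thm}

\pf
Off $\Sing X$ the statement is clear. We use a known consequence of Saito's theory. The module $\calm$ underlies a polarizable Hodge module (\cite{sa2}, Theorem 3.21), so it has a good filtration whose graded module is Cohen--Macaulay (\cite{sa1}, Lemme 5.1.13). By Hartshorne's connectedness theorem \cite{ha}, its characteristic variety is then locally connected in codimension one.

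Suppose that this variety has a component $T^*_WU$, the conormal variety of an irreducible $W\subset\Sing X$, and take $W$ to be maximal. Near a general point of $W$, the only other components are the zero section and the closure of $\cals$. The zero section meets $T^*_WU$ in codimension at least $3$, so $\cals$ must meet it in codimension one. Thus some $D_i$ lies over $W$, and $W=Z_i$ by Theorem \ref{thm-normal}(a).

We may therefore assume that $f$ is a quadratic form $q$ of rank $c_i$. Let $q^*$ be the dual form in the variables transverse to $W$. The function $q^{1-c_i/2}$ is annihilated by the operator $q^*(\partial)$. The submodule which it generates in $\calo[1/q]q^{-1/2}$, or in $\calo[1/q]/\calo$, contains $\calm$ by minimality. The characteristic variety of $\calm$ is therefore contained in $\{q^*(\xi)=0\}$. This set does not contain $T^*_WU$, which is a contradiction.
\qed

\begin{ex}
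{\em For the complexified Maslov cycle, $c_i=3$, and $\calm$ is the system attached to $\det^{-1/2}$. For the determinant of a general square matrix and for the pfaffian, $c_i=4$ and $c_i=6$ respectively, and $\calm$ is supported on the hypersurface. For light cones, the two cases of the theorem reflect the familiar dependence of Huygens' principle on the parity of the dimension.}
\end{ex}

\end{document}
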